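\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Young's Theorem for Two-Sided Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An assignment rule selects a nonnegative matrix with prescribed row and column sums. It is consistent if every submatrix of a selected matrix is again selected. We determine all continuous and consistent rules that are symmetric in the rows, in the columns, and between the two sides. They are exactly the rules that, on each finite set of problems, minimize the sum of one strictly convex function of the entries. Equivalently, they are the limits of the smooth convex rules studied by Moulin. This is the two-sided counterpart of Young's theorem on claims problems, and it needs no monotonicity, smoothness or boundary assumption. Without symmetry between the two sides the conclusion fails, as we show with a rule built from a noncommutative group.
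\end{abstract}

\section{Introduction}

Many allocation problems ask for a table whose margins are given. Students from several districts must be placed in schools of fixed sizes, or several kinds of work must be shared among employees with fixed hours. The margins seldom determine the table, so a rule is needed.

A natural requirement is that every part of a fair table be fair. Suppose that two districts and two schools review the placements that concern only them. If the rule, applied to this smaller problem, recommends different placements, they have a reason to reject the original decision. A rule that never gives them such a reason is called \emph{consistent}.

When one resource is divided among claimants, the force of consistency is known exactly. \citet{young} proved that a continuous, symmetric and consistent rule minimizes a separable strictly convex function of the awards. \citet{moulin17} took up the question for tables. He found that the consistent rules are essentially those minimizing $\sum_{i,j}W(X_{ij})$ for a smooth, strictly convex $W$. The qualification matters. The rule that makes the largest entry as small as possible, then the second largest, and so on, is continuous, symmetric and consistent, but it minimizes no such sum. Any characterization of the smooth convex rules therefore needs further hypotheses. To our knowledge, it has remained open which rules the basic axioms alone allow.

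We answer this question. A rule satisfies the axioms if and only if no finite set of observations can distinguish it from a convex rule. The only rules besides the convex ones are thus their limits. Symmetry here includes treating rows and columns alike, and we show that this part of it cannot be dropped.

Section~\ref{sec:model} states the axioms. Section~\ref{sec:main} contains the main result and its proof. Section~\ref{sec:sides} constructs a rule that treats the two sides differently. Section~\ref{sec:further} derives monotonicity and equality properties, and Section~\ref{sec:conclusion} discusses the literature.

\section{Model}\label{sec:model}

A \emph{problem} is a pair of vectors in $\R^m_+\times\R^n_+$ with equal totals, where $m,n\geq1$ are arbitrary. A \emph{rule} $\varphi$ assigns to each problem a nonnegative $m\times n$ matrix with these row and column sums. For a nonnegative matrix $X$, we write $\varphi(X)$ for the matrix assigned to the margins of $X$. We call $X$ \emph{fair} if $\varphi(X)=X$.

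\medskip
\noindent\textbf{Continuity:} For each $m$ and $n$, the rule is continuous in the margins.

\noindent\textbf{Consistency:} Every submatrix of a fair matrix is fair.

\noindent\textbf{Anonymity:} Permuting the rows or the columns of a fair matrix gives a fair matrix.

\noindent\textbf{Side neutrality:} The transpose of a fair matrix is fair.
\medskip

For a continuous, strictly convex $W:\R_+\to\R$, the \emph{convex rule} $\varphi^W$ selects the matrix that minimizes $\sum_{i,j}W(X_{ij})$. The \emph{minimax rule} minimizes lexicographically the list of entries arranged in decreasing order. For example, let both margins be $(2,4)$. The convex rules for $W(s)=s\log s$ and $W(s)=s^2$, and the minimax rule, select respectively
\[
\begin{pmatrix}2/3&4/3\\4/3&8/3\end{pmatrix},\qquad
\begin{pmatrix}1/2&3/2\\3/2&5/2\end{pmatrix},\qquad
\begin{pmatrix}0&2\\2&2\end{pmatrix}.
\]

Given matrices $X,Y$ of the same size, draw an arc from row $i$ to column $j$ if $X_{ij}>Y_{ij}$, and the opposite arc if $X_{ij}<Y_{ij}$. We say that $X$ and $Y$ \emph{cross} if this graph has a directed cycle. If they do not cross, the flow $X-Y$ decomposes into paths from sources to sinks, so
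\begin{equation}\label{eq:lip}
\max_{i,j}|X_{ij}-Y_{ij}|\leq\text{the $\ell^1$ distance between the margins of $X$ and $Y$.}
\end{equation}
Two fair matrices of a convex rule never cross. Otherwise we could move them slightly toward each other along the cycle, which preserves both sets of margins and lowers the sum of the two objectives. The same argument applies to the minimax rule. All these rules are therefore continuous, and they clearly satisfy the other three axioms.

\section{Main Result}\label{sec:main}

\begin{theorem}\label{th:main}
For a rule $\varphi$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi$ satisfies continuity, consistency, anonymity and side neutrality.
\item[(ii)] On every finite set of problems, $\varphi$ coincides with some convex rule.
\item[(iii)] $\varphi$ is the pointwise limit of a sequence of convex rules with smooth $W$.
\end{enumerate}
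\end{theorem}

We first describe the idea behind (i)$\Rightarrow$(ii). A matrix is selected by some convex rule when there are row and column potentials whose sums $\lambda_i+\mu_j$ are larger at larger entries. By linear duality, the only obstacle is a list of strict inequalities whose two sides add up to the same thing. We must exclude such lists without yet having numbers to add.

The axioms imply that fair matrices never cross. In a large symmetric fair matrix, this makes each level curve behave like a reflection $i\mapsto s-i$ of the line. Three reflections compose to a reflection, so from levels $x,y,z$ we can form a level $z+(y-x)$. This addition is commutative, but it has two defects. First, a sum may exceed every level that occurs, as happens when $W'$ is bounded above. Second, at a kink of $W$ a level is a range of potentials, so terms cancel only up to an arbitrarily small perturbation. We therefore cannot simply add the inequalities. Instead we remove their terms one at a time, by a version of Euclid's algorithm in which no left side leaves the available range.

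\subsection{Fair matrices do not cross}

This subsection assumes continuity, consistency and anonymity. Note that two rows of a fair matrix with the same sum are equal, because exchanging them preserves the margins.

\begin{lemma}\label{le:path}
Let $X$ be fair. Duplicating a row or a column of $X$ gives a fair matrix. Moreover, there is a continuous, coordinatewise nondecreasing path of rows $x(\rho)$, $\rho\geq0$, such that $x(\rho)$ has sum $\rho$ and $X$ remains fair when $x(\rho)$ is appended. Every row of $X$ lies on this path, so any two rows are comparable.
\end{lemma}

\begin{proof}
Map each nonnegative row $v$ with sum $\rho$ to the last row of $\varphi\binom{X}{v}$. Brouwer's theorem gives a fixed point $v$. At it, the upper block of $\varphi\binom{X}{v}$ is fair and has the margins of $X$, so it equals $X$. Thus a row with any given sum can be appended. If $\rho$ is the sum of an existing row, that row is duplicated. Columns are treated in the same way.

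Now append rows $x(\rho)$ successively for all rational $\rho\geq0$. Any two limit points of these rows can be appended together, by continuity, so they are equal if their sums are. Hence $x(\cdot)$ extends continuously to $\R_+$, and any two of its values can be appended together.

Let $\beta$ be a vector of positive integers. Taking $\beta_j$ copies of column $j$ shows that $\beta\cdot x(\rho)=\beta\cdot x(\rho')$ forces $\rho=\rho'$. So $\beta\cdot x(\rho)$ is continuous, injective, nonnegative and zero at $0$. It is therefore increasing. As $\beta$ is arbitrary, each coordinate is nondecreasing.
\end{proof}

\begin{lemma}\label{le:cross}
No two fair matrices cross.
\end{lemma}

\begin{proof}
Choose a cycle of least length $2k$ among all crossing pairs, and restrict to its rows and columns. We obtain fair $k\times k$ matrices whose difference $D=X-Y$ satisfies $D_{rr}>0>D_{r,r+1}$ for all $r\in\Z/k\Z$. For \emph{every} fair pair with these signs, all other entries of $D$ vanish, since a chord would shorten the cycle.

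Fix $r$. Of the $r$th rows of $X$ and $Y$, move the one with the smaller sum up its path from Lemma~\ref{le:path} until the sums agree. If the row of $Y$ moves, then $D_{r,r+1}$ stays negative and no entry other than $D_{rr}$ can be positive, so $D_{rr}$ stays positive. The other case is symmetric. After doing this for each $r$ in turn, we have $D_{rr}=-D_{r,r+1}=\delta_r>0$. Put $\delta=\min_r\delta_r$.

Fix $r$ again. Lower the $r$th rows of both current matrices along their paths, keeping their sums equal, until $D_{rr}$ first equals $\delta$. This happens before both rows reach zero. As long as $D_{r,r+1}$ is negative it equals $-D_{rr}\leq-\delta$, so by continuity it remains negative. After doing this for each $r$, we have two different fair matrices with the same margins, which is impossible.
\end{proof}

\subsection{One symmetric matrix}

From here until the proof of Theorem~\ref{th:main}, all four axioms are in force.

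\begin{lemma}\label{le:K}
Any fair matrices $X^1,\dots,X^N$ are submatrices of one symmetric fair matrix $S$. There are a totally ordered set $L$ with a greatest element $\top$ and a symmetric nondecreasing function $K:L\times L\to\R_+$ such that:
\begin{enumerate}
\item[(a)] every finite matrix $(K(i_r,j_s))_{r,s}$ is fair;
\item[(b)] $S$ is such a matrix, and $\max S<K(\top,\top)$;
\item[(c)] each $K(i,\cdot)$ takes every rational value in $(0,K(i,\top))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By side neutrality, $\varphi$ maps symmetric matrices to symmetric matrices. Let $X^n$ have rows $I_n$ and columns $J_n$, with all these sets disjoint. Consider symmetric matrices $B$ on their union that equal $X^n$ on $I_n\times J_n$. Let the cells not fixed by this requirement, the \emph{free} cells, range over $[0,M]$, where $M$ exceeds the total of all the $X^n$. By Brouwer's theorem there is such a $B$ with $B=\min(Y,M)$ on the free cells, where $Y=\varphi(B)$. Since $Y\geq B$ on free cells and the row sums agree, $Y<M$ on all other cells.

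Suppose that $Y$ has an entry above $M$, and let $h$ index its largest row, say $h\in I_n$. Then $Y_{hh}>M$, so the block $I_n\times J_n$ has a smaller total in $Y$ than in $B$. Some row $j\in J_n$ must then have a free cell where $Y>B$, and there $Y>M$. It follows that $Y_{jh}>M$, although this cell is not free. Hence $Y=B$ on all free cells. Each block of $Y$ then has the margins of $X^n$, and equals it by consistency. Take $S=Y$.

Next, border a symmetric fair matrix $T$ with a new row $v$ and the equal column, obtaining $B(v)$. If the last row of $\varphi(B(v))$ is $v$, then $B(v)$ is fair by consistency. So Brouwer's theorem gives a fair bordering with any prescribed row sum $\rho$.

Given $0<s<T_{ij}$, we can instead obtain $v_i=s$. Apply Brouwer's theorem to $v/\rho$ and $\rho\in[s,R]$ jointly, sending $\rho$ to the point of $[s,R]$ nearest to $\rho+s-v_i$. At a fixed point either $v_i=s$, or $\rho=R$ and $v_i<s$. In the second case $v$ lies below row $j$ by Lemma~\ref{le:path}, so $\rho\leq2\sum_lT_{jl}$. A large $R$ excludes this.

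Border $S$ once so as to create an entry above $\max S$. Then border countably often, so that every triple $(i,j,s)$ with $s$ rational is eventually served. Order the indices by their rows and identify equal rows. Each later row lies below an earlier one, so there is a greatest row. Property (a) holds with repeated indices by Lemma~\ref{le:path}.
\end{proof}

\subsection{Adding levels}

A \emph{cut} is a symmetric nondecreasing function $x:L\times L\to[-h,\infty)$, with $h>0$, such that each $x(i,\cdot)$ takes every rational value in $(-h,x(i,\top))$. The basic examples are $K-s$ for rational $s>0$, and we think of $K-s$ as the level $s$.

A cut $x$ defines \emph{steps} between ordered pairs:
\[
(i,i')\to(j',j)\quad\text{if}\quad x(i,j)>x(i',j').
\]
If $i\leq i'$, then $j'<j$. Reversing both pairs reverses the arrow. Hence, if there is a cycle of steps, there is one consisting of strictly increasing pairs. A family of cuts is \emph{acyclic} if its steps together contain no cycle.

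The basic cuts are acyclic. Indeed, traversing a cycle repeatedly, we may suppose that its length is even and at least four. Taking first and second coordinates alternately gives closed sequences $(i_r)$ and $(j_r)$ for which $K(i_r,i_{r+1})-K(j_r,j_{r+1})$ alternates in sign. With $r$ odd and $s$ even, the fair matrices $(K(i_r,i_s))$ and $(K(j_r,j_s))$ then cross.

In an acyclic family no two cuts rank two cells in strictly opposite ways, as this would give a cycle of length two. Let $P_x=\{x>0\}$ and $N_x=\{x<0\}$, viewed as symmetric relations on $L$. Define
\[
x<y\ \text{ if }\ P_x\cap N_y\neq\emptyset,\qquad
x\preceq y\ \text{ if }\ P_y\subseteq P_x\text{ and }N_x\subseteq N_y,
\]
and write $x\approx y$ if $x\preceq y\preceq x$. If $x<y$, comparison with a cell of $P_x\cap N_y$ shows that, for small $\varepsilon>0$,
\begin{equation}\label{eq:margin}
y(i,j)\geq-\varepsilon\quad\Longrightarrow\quad x(i,j)>\varepsilon.
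\end{equation}
So $x<y$ implies $x\preceq y$, and the two relations chain in the usual way. Call $x$ \emph{finite} if $x(\top,\top)>0$, and say that it \emph{overflows} if $x(\top,\top)<0$. The left side of $x<y$ is always finite, and a finite cut is below every overflowing one.

\begin{lemma}\label{le:compose}
Let $z,x,y$ belong to an acyclic family, and put
\[
V(i,l)=\sup_{j,k}\,\min\{z(i,j),\,-x(j,k),\,y(k,l)\}.
\]
Let $[z,x,y](i,l)$ be $\max\{V(i,l),V(l,i)\}$ truncated to $[-\varepsilon,\varepsilon]$, with $\varepsilon>0$ small. Suppose that
\begin{center}
(a) $x<z$ and $x<y$, \qquad or \qquad (b) $y<x<z$ and $[z,y,x]$ is finite.
\end{center}
Then $m=[z,x,y]$ is a cut, and the family remains acyclic when $m$ is added. In case (a),
\begin{equation}\label{eq:PN}
P_m=P_zN_xP_y,\qquad N_m=N_zP_xN_y,
\end{equation}
where products denote composition of relations.
\end{lemma}

\begin{proof}
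Take $\varepsilon$ smaller than the constants $h$ of the three cuts, and such that \eqref{eq:margin} holds for the assumed inequalities. In case (b) we may also fix $j_0,k_0$ with
\[
z(\top,j_0)>\varepsilon,\qquad y(j_0,k_0)<-\varepsilon,\qquad x(k_0,\top)>\varepsilon.
\]
Below, $\theta$ and $\theta'$ are rationals in $(-\varepsilon,\varepsilon)$. Call $(i,j,k,l)$ an \emph{upper}, \emph{lower} or \emph{exact} $\theta$-path if $z(i,j)$, $-x(j,k)$ and $y(k,l)$ are all at least, at most or equal to $\theta$.

An upper $\theta$-path from $i$ to $l$ and a lower $\theta'$-path from $i'$ to $l'$, with $\theta'<\theta$, give three steps of the old family:
\begin{equation}\label{eq:three}
(i,i')\to(j',j)\to(k,k')\to(l',l).
\end{equation}
Steps cannot lead from $(i,i)$ to $(l,l)$, nor from $(l,i)$ to itself. So a lower $\theta$-path from $i$ to $l$ forces both $V(i,l)\leq\theta$ and $V(l,i)\leq\theta$. In particular, an exact one forces $m(i,l)=\theta$.

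\emph{Good pairs.} Call $(i,l)$ good if $V(i,l)<\theta$ always implies that there is a lower $\theta$-path from $i$ to $l$. On a good pair, $m(i,l)$ is the truncation of $V(i,l)$. We claim that every pair is good in case (a), and that pairs with $i\geq j_0$ or $l\leq j_0$ are good in case (b).

Let $V(i,l)<\theta$. If $z(i,\top)>\theta$, solve $z(i,j)=\theta$. By \eqref{eq:margin} we can solve $x(j,k)=-\theta$, and then $y(k,l)<\theta$. If $z(i,\top)\leq\theta$, take $j=\top$. In case (a), solve $x(\top,k)=-\theta$, so that $y(k,l)\leq y(k,\top)<-\varepsilon$. In case (b) we have $i<j_0$, hence $l\leq j_0$, and $k=k_0$ works. This proves the claim, and with it \eqref{eq:PN}.

\emph{The function $m$ is a cut.} It is symmetric and nondecreasing. Let $\theta<\theta'<m(i,\top)$. If $(i,\top)$ is good, take an upper $\theta'$-path $(i,j_1,k_1,\top)$. Solve $z(i,j)=\theta$ and $x(j,k)=-\theta$. Then $j<j_1$ and $k>k_1$, so $y(k,l)=\theta$ can be solved too.

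Otherwise we are in case (b), with $i<j_0$. Take an upper $\theta'$-path $(\top,j_1,k_1,i)$ and solve $y(k,i)=\theta$. Then $k_0<k<k_1$, so $x(j,k)=-\theta$ has a solution, and $j>j_1$. Hence $z(l,j)=\theta$ has a solution. Either way, an exact path gives $m(i,l)=\theta$.

\emph{Acyclicity.} Consider an $m$-step $(i,i')\to(l',l)$ with $i<i'$. If $(i,l)$ and $(i',l')$ are good, \eqref{eq:three} replaces it by three old steps. If $(l,i)$ and $(l',i')$ are good, the same holds after reversal. This leaves only the steps in case (b) with $i<j_0<i'$, which we call straddling.

Among cycles of increasing pairs of even length, take one with the fewest straddling $m$-steps. Write its pairs as $(i_r,i'_r)$ for $r\in\Z/n\Z$, with the first step straddling. Step $r$ reads $u_r(i_r,i'_{r+1})>u_r(i'_r,i_{r+1})$ for some cut $u_r$. Put $l_1=j_0$, and choose $l_2,\dots,l_{n+1}$ successively so that $u_r(l_r,l_{r+1})$ lies strictly between these two values. This is possible by the definition of a cut, and monotonicity gives $i_r<l_r<i'_r$. We obtain steps
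\[
(i_r,l_r)\to(l_{r+1},i'_{r+1}),\qquad (l_r,i'_r)\to(i_{r+1},l_{r+1}).
\]
Since $n$ is even, they lead from $(i_1,l_1)$ to $(i_1,l_{n+1})$ and from $(l_1,i'_1)$ to $(l_{n+1},i'_1)$. One of these two chains ends inside its starting interval. Enlarging the target of its last step closes it into a cycle. Its intervals lie inside the old ones and its first step no longer straddles, a contradiction.
\end{proof}

We now work in the acyclic family obtained from the basic cuts by repeatedly applying Lemma~\ref{le:compose} and adding small rational constants. A \emph{gap} is a formal difference $g=y-x$ of cuts with $x<y$, and $x$ is its \emph{anchor}. Put
\[
z+g=[z,x,y]\ \text{ if }x<z,\qquad z-g=[z,y,x]\ \text{ if $y<z$ and $z+g$ is finite.}
\]
The letters $\alpha,\beta,\gamma,\sigma$ denote possibly empty sums of gaps, which are added to a cut one after another.

For a small rational $\eta>0$ and an integer $n$, define the \emph{shifts} $x^n=x-n\eta$ and $g^n=y^n-x^{-n}$. Positive shifts raise a level: $x<x^1$ when $x$ is finite. Also, $(z+g)^n\approx z^n+g^n$ and $(z-g)^n\approx z^n-g^{-n}$.

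\begin{lemma}\label{le:rules}
The following hold whenever all the terms are defined.
\begin{enumerate}
\item[(R1)] The cut $z+(y-x)$ is $\preceq$-increasing in $z$ and $y$, and decreasing in $x$. Moreover, $z+(y-x)\approx y+(z-x)$ and $z+f+g\approx z+g+f$.
\item[(R2)] If $x'<x$, then $z+\gamma\preceq(x+\gamma)+(z-x')$. If $x<x'$, the reverse relation holds. In particular, $z\preceq z+g$.
\item[(R3)] If $g=y-x$ and $m=z-g$, then $x^{-1}<m$, $\ z^{-1}<m+g^1$, and $m+g^{-1}<z^1$.
\item[(R4)] If $u$ or $v$ is finite, then either $u<v$, or $v^{-1}<u^1$ for all small $\eta$.
\item[(R5)] If $u+f$ is finite and $v+f$ overflows, then $u<v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(R1) Use \eqref{eq:PN} and the symmetry of cuts. For the last identity, let $f=y-x$ and $g=y'-x'$. The positive set of $z+f+g$ is $P_yN_xP_zN_{x'}P_{y'}$. It is symmetric, and its transpose is the positive set of $z+g+f$. Negative sets are treated alike.

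(R2) By \eqref{eq:PN}, adding $\gamma$ multiplies $P$ and $N$ on the left by relations that depend only on $\gamma$. So it suffices to compare $P_xN_{x'}P_z$ with $P_z$, and $N_xP_{x'}N_z$ with $N_z$.

Let $x'<x$. If $(i,k)\in P_xN_{x'}$ then $k<i$, so $P_xN_{x'}P_z\subseteq P_z$. Now take $(i,l)\in N_z$. If $x(i,\top)\geq0$, choose $j$ with $x(i,j)$ slightly negative, and put $k=i$. Otherwise put $j=\top$, and choose $k$ with $x'(\top,k)$ slightly positive. By \eqref{eq:margin}, applied to $x'<x$ or to $x'<z$, the path $(i,j,k,l)$ shows that $(i,l)\in N_xP_{x'}N_z$.

Let $x<x'$. If $(i,k)\in N_xP_{x'}$ then $i<k$, so $N_xP_{x'}N_z\subseteq N_z$. Given $(i,l)\in P_z\subseteq P_{x'}$, choose $j$ with $x'(i,j)$ slightly negative. The path $(i,j,i,l)$ shows that $(i,l)\in P_xN_{x'}P_z$. The last assertion of (R2) is the first one with $\gamma$ empty, combined with (R1).

(R3) Take $(i,j)\in P_y\cap N_z$, and $l$ with $x(i,l)$ slightly negative. The lower path $(i,j,i,l)$ gives $m(i,l)<0<x^{-1}(i,l)$. Next, for small $\theta$ with $0<|\theta|<\eta$, solve $z(\top,j)=-y(j,k)=x(k,l)=\theta$, so that $m(\top,l)=\theta$. Apply \eqref{eq:PN} to the path $(\top,l,k,j)$. For $\theta<0$, the cell $(\top,j)$ witnesses $z^{-1}<m+g^1$. For $\theta>0$, it witnesses $m+g^{-1}<z^1$.

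(R4) If $u<v$ fails, then $v$ does not overflow. At a cell where $v=-\eta/2$ we have $u\leq0$, so $v^{-1}>0>u^1$ there.

(R5) Otherwise (R4) gives $v^{-1}+f\preceq u^1+f$. For small $\eta$, the left side overflows and the right side is finite.
\end{proof}

We adopt two conventions. First, by \eqref{eq:PN}, a strict inequality between sums is witnessed by finitely many strict signs of their constituents. So is finiteness, and so is overflow. These statements therefore survive small independent shifts. At each use, $\eta$ is chosen afresh, so small that the finitely many such statements in force survive shifts of up to $10\eta$.

Second, we assume \emph{general position} when needed. After small shifts, a given sum is either finite or overflowing. By (R4), two expressions with no common symbol, one of them finite, can likewise be assumed strictly ordered.

Let $f$ and $g=y-x$ be gaps, where $g$ has the higher anchor. Write $g<f$ if $y<x+f$, and $f<g$ if $x+f<y$. Call the two gaps \emph{compatible} if $y+f$ is finite. By (R1) and (R2), for every cut $z$ above both anchors,
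\begin{equation}\label{eq:gaps}
\begin{gathered}
\text{adding the smaller gap to $z$ gives a $\preceq$-smaller cut;}\\
\text{if $z+f+g$ is finite, then $f$ and $g$ are compatible.}
\end{gathered}
\end{equation}
For instance, if $g<f$, then $z+g\approx y+(z-x)\preceq(x^{-1}+f)+(z-x)\preceq z+f$.

The next lemma subtracts one gap from another, with a difference that can be added wherever both gaps could.

\begin{lemma}\label{le:split}
Let $e<c$ be compatible gaps, and let $x$ be the higher anchor. There is a gap $d$, anchored at $x$ or $x^{-1}$, such that for all $z>x^5$,
\begin{equation}\label{eq:split}
z+c^{-5}\preceq z+e^5+d,\qquad z+e^{-5}+d\preceq z+c^5.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] if $c=y-x$ has the higher anchor, then $d=m-x$ with $m+e^{-1}<y^1$;
\item[(b)] if $e=y-x$ has the higher anchor, then $x^{-4}+c^{-4}<y^1+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
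(a) Here $x+e<y$ and $y+e$ is finite, so $m=y-e$ is defined. If $x<m$ failed, (R4) and (R3) would give $y^{-2}<m^{-1}+e^2\preceq x^1+e^2$, contrary to $x+e<y$. So $d=m-x$ is a gap. Since $z+e^{\pm1}+d\approx(m+e^{\pm1})+(z-x)$, all the claims follow from (R3).

(b) Here $y<x+c$ and $y+c$ is finite. Put $v=(x+c)^{-3}$. Then $y<v$, and $v+e\preceq y+c$ by (R2). So $m=v-e$ is defined, and $d=m-x^{-1}$ is a gap by (R3). We have
\[
x^{-4}+c^{-4}\approx v^{-1}<m+e^1\approx y^1+d.
\]
We next show that
\begin{equation}\label{eq:upper}
y^{-1}+d\preceq v^1+(x^2-x^{-1})\preceq x^2+c.
\end{equation}
The second relation follows from (R2). For the first, suppose that $x^1<m$. Then (R2), (R1) and (R3) give
\[
y^{-1}+d\preceq x^2+d+e^{-1}\approx(m+e^{-1})+(x^2-x^{-1})\preceq v^1+(x^2-x^{-1}).
\]
Otherwise, by (R4), lowering $m$ by an amount much smaller than $\eta$ gives $m<x^2$ and preserves the strict inequalities above. The first relation then follows from $y<v$ and (R1).

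Finally, by (R2) and \eqref{eq:upper},
\begin{align*}
z+e^5+d&\approx(y^5+d)+(z-x^{-5})\succeq(x^{-4}+c^{-4})+(z-x^{-5})\succeq z+c^{-4},\\
z+e^{-5}+d&\approx(y^{-5}+d)+(z-x^5)\preceq(x^2+c)+(z-x^5)\preceq z+c.\qedhere
\end{align*}
\end{proof}

\subsection{Inequalities cannot cancel}

A \emph{balanced system} is a finite, nonempty list of true inequalities in finitely many symbols. Each symbol stands for a cut, called a \emph{node}, or for a gap. Different symbols may have the same value, and they can be shifted separately. Two kinds of inequality are allowed:
\begin{itemize}
\item \emph{links} $p+\alpha<q+\beta$, where $p$ and $q$ are nodes;
\item \emph{squares} $w<z+(y-x)$ or $z+(y-x)<w$, where $w,x,y,z$ are nodes with $x<y$ and $x<z$. Here $x$ is counted as occurring on the same side as $w$.
\end{itemize}
We require that each symbol occur exactly once on a left side and exactly once on a right side. We also require that the anchor of every gap symbol be below every node. Because of their left occurrences, all nodes are finite, and so are both ends of every gap.

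\begin{proposition}\label{pr:none}
There is no balanced system.
\end{proposition}

We prove this by reducing the number of nodes. To \emph{remove} a node means to produce a balanced system whose nodes are the remaining ones, slightly shifted.

Suppose that both occurrences of a node $p$ are in links. Write them as
\begin{equation}\label{eq:links}
\Lambda<p+\gamma+\beta,\qquad p+\gamma+\alpha<\Pi,
\end{equation}
where $\gamma$ collects the gap symbols that accompany $p$ on both sides. The two links may be the same.

\begin{lemma}\label{le:merge}
If every gap in $\alpha$ is compatible with every gap in $\beta$, then $p$ can be removed. In the other links, gaps are only shifted, deleted, or replaced by gaps that are no larger, up to small shifts.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ and $\beta$ are nonempty. From each, take the gap with the lowest anchor. Call the smaller of the two $e$ and the larger $c$, and take $d$ from Lemma~\ref{le:split}. Replace the right occurrence of $c$ by $e^5+d$ and its left occurrence by $e^{-5}+d$. Replace the left occurrence of $e$ by $e^5$ and its right occurrence by $e^{-5}$. By \eqref{eq:split}, we obtain a balanced system with the new symbols $e^5$, $e^{-5}$ and $d$. One of the first two joins $\gamma$, and $d$ takes the place of $c$. So $\alpha$ and $\beta$ together lose one gap.

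We check that $d$ is compatible with each remaining gap $f=y'-x'$ on the side of $e$. If $x'$ is above the anchor of $c$, then $y'+d\preceq y'+c^5$ is finite. Otherwise $x'$ lies between the anchors of $e$ and $c$, by our choice of $e$. Then part (a) of Lemma~\ref{le:split} applies, and $m+f\preceq y^1+f$ is finite.

Repeat until $\alpha$ or $\beta$ is empty. If the two links are different, replace them by $\Lambda+\alpha<\Pi+\beta$, which follows from (R1). If they are the same, the link is $p+\gamma+\alpha<p+\gamma+\beta$. It would be false if $\beta$ were empty, so $\alpha$ is empty and $\beta$ is not. Delete this link and the left occurrences of the gaps in $\beta$. These lie in other links, so the system remains nonempty.
\end{proof}

\begin{lemma}\label{le:far}
In \eqref{eq:links}, suppose that $p\approx o+c$ for a cut $o$ and a gap $c$ anchored below all nodes, and that $p+c$ overflows. Suppose that the gaps accompanying $p$ are anchored below $o$, except possibly for one gap $y-x$ in $\alpha$ with $o<x$ and $y+c$ finite. Then the conclusion of Lemma~\ref{le:merge} holds.
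\end{lemma}

\begin{proof}
If $f$ is in $\beta$ and $c<f$, replace both occurrences of $f$ by a copy of $c$. The link with its right occurrence stays true because $p+c$ overflows, and the other stays true by \eqref{eq:gaps}. Now every $f$ in $\beta$ is at most $c$. For $a$ in $\alpha$ anchored below $o$, the cut $o+a+f\preceq p+a$ is finite. For the exceptional gap, $y+f\preceq y+c$ is finite. So Lemma~\ref{le:merge} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:none}]
Take a balanced system with the fewest nodes. Put the nodes in general position, and let $t$ be the least. We reach a contradiction by removing $t$. Call a gap $g$ \emph{small} if $t+g+g$ is finite and \emph{large} if it overflows. By general position, every gap is one or the other.

\medskip
\noindent\emph{Step 1. We may assume that the right occurrence of $t$ is in a link}
\begin{equation}\label{eq:right}
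\Lambda<t+\beta,\quad\text{with $\Lambda+f$ finite for each large $f$ in $\beta$.}
\end{equation}

If that occurrence is in a square, the square is $z+(y-t)<w$, since $t$ is least. With $g=y^1-t^{-1}$, replace it by the links $y<t+g$ and $z+g<w$. The first is true by (R2).

So let the link be $\Lambda<t+b+\beta'$, and suppose that $b$ is large. Its left occurrence is in a link $x+b+\sigma<\Pi$. If $x$ is the node $t$, replace $t$ and $b$ by the single node $t+b$ and apply Lemma~\ref{le:far}. This gives the contradiction.

Otherwise $t<x<t+b$, by (R5). Put $g=x^1-t^{-1}$ and introduce the node $q=t^{-2}+b$. Replace the two links by
\[
x<t+g,\qquad \Lambda<q+\beta',\qquad q+g+\sigma<\Pi.
\]
The last is true because $q+g\preceq x^1+b$ by (R2). Here and below, if two of the old inequalities are the same, the replacements are made on its two sides. Lemma~\ref{le:far} removes $q$, with $o=t^{-2}$, $c=b$ and exceptional gap $g$. Since $x+g\preceq q+g$ is finite, $x+f$ is finite for every gap $f$ that replaces $g$ in the first link. The number of nodes is as before, and \eqref{eq:right} holds.

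\medskip
\noindent\emph{Step 2. We can remove $t$ if its left occurrence is in an inequality}
\begin{equation}\label{eq:left}
\Lambda'<z+(y-t)+\sigma
\end{equation}
\emph{with nodes $y$ and $z$.} We allow this slight extension of a square, and the result will again be a balanced system.

By (R1) we may assume that $y<z$. If $t<t+f$ fails for some $f$ in $\beta$, then $t^{-1}+f^{-1}<t^1$ by (R4). We can then delete both occurrences of $f$ and replace $t$ by $t^1$. This cannot exhaust $\beta$, because the node in $\Lambda$ is above $t$. So assume that $\beta$ is nonempty and that $t<t+f$ for all its gaps. Write $\beta=f+\beta'$.

Suppose that $f$ can be chosen so that $y+f$ overflows. If $f$ is small, (R5) gives $t+f<y$. If it is large, (R5) and \eqref{eq:right} give $\Lambda<y$. In both cases $\Lambda<y+\beta'$. Also $\Lambda'<z+f+\sigma$, since the right side overflows. These two links replace \eqref{eq:right} and \eqref{eq:left}, and $t$ is gone.

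Otherwise $g=y-t$ is compatible with every gap in $\beta$. Take any $f$ in $\beta$.
\begin{itemize}
\item If $g<f$, take $d$ from Lemma~\ref{le:split}(b). Replace \eqref{eq:right} and \eqref{eq:left} by
\[
\Lambda<y^1+d+\beta',\qquad\Lambda'<z+g^{-5}+\sigma.
\]
Replace the left occurrences of $f$ and $y$ by $g^{-5}+d$ and $y^1$. Again $t$ is gone.
\item If $f<g$, take $d=m-t$ from Lemma~\ref{le:split}(a), and put $p=t^{-1}+f^{-1}$. Then $t<p$, and $p+d\preceq m+f^{-1}<y^1$ by (R2). Replace \eqref{eq:right} and \eqref{eq:left} by
\[
\Lambda<p+\beta',\qquad p+d<y^1,\qquad\Lambda'<z+f^5+d+\sigma.
\]
Replace the left occurrences of $f$ and $y$ by $f^5$ and $y^1$. The node $p$ has replaced $t$. Since $m<y^1$, the gap $d$ is compatible with every gap in $\beta'$, and Lemma~\ref{le:merge} removes $p$.
\end{itemize}
In each case the new anchors are arbitrarily small shifts of $t$ or of old anchors. They are therefore below all remaining nodes.

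\medskip
\noindent\emph{Step 3. The other possibilities for the left occurrence of $t$.}

If it is in a square not covered by Step 2, the square is $t<z+(y-x)$. Replace it by the links $t<z$ and $x<y$. So we may assume that the occurrence is in a link $t+\alpha<\Pi$.

Suppose that $\alpha=c+\alpha'$ with $c$ large, and let the right occurrence of $c$ be in $\Lambda'<x+c+\sigma$. If $x$ is the node $t$, apply Lemma~\ref{le:far} to $t+c$, as in Step 1. Otherwise introduce the node $q=t^1+c$. By (R2), the two links can be replaced by
\[
q+\alpha'<\Pi,\qquad\Lambda'<q+(x-t)+\sigma.
\]
Step 2 removes $t$, and with sufficiently small shifts it leaves all anchors below $t^1$. Lemma~\ref{le:far} then removes $q$, with $o=t^1$.

Finally, suppose that all gaps in $\alpha$ are small. If $t+a+f$ is finite for all $a$ in $\alpha$ and $f$ in $\beta$, then \eqref{eq:gaps} and Lemma~\ref{le:merge} remove $t$. Otherwise write $\alpha=a+\alpha'$ and $\beta=f+\beta'$, where $t+a+f$ overflows. Then $a<f$ and $f$ is large. By \eqref{eq:right} and (R5), $\Lambda<t+a$. In particular, the two links of $t$ are different. Replace them by $\Lambda+\alpha'<\Pi+\beta'$, and replace the left occurrence of $f$ by $a$. This removes $t$.
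\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i)$\Rightarrow$(ii). Apply Lemma~\ref{le:K} to the fair matrices of the given problems. We claim that there are real numbers $\lambda_i,\mu_j$ such that
\begin{equation}\label{eq:potentials}
S_{ij}<S_{kl}\quad\Longrightarrow\quad\lambda_i+\mu_j<\lambda_k+\mu_l.
\end{equation}
Suppose not. By Gordan's theorem of the alternative, some nonzero combination of these inequalities, with nonnegative integer coefficients, cancels. So there is a nonempty list of pairs of cells, a lower and a higher one, in which each row and each column is used equally often by lower and by higher cells.

For each pair, introduce a symbol for a cut $K-s$, with $s$ rational and strictly between the two entries. This cut is positive on the higher cell, which we call its left occurrence. It is negative on the lower cell, its right occurrence. The cells decompose into closed walks in $L$ whose edges are alternately left and right occurrences. We shorten these walks, creating squares as we go.

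In a walk with at least four edges, put the symbols in general position and take an edge carrying the least one, $t$. Suppose that an adjacent edge also carries $t$, say $t(i_0,i_1)>0>t(i_1,i_2)$. Then $i_2<i_0$. Delete these two edges and $t$, and replace $i_0$ by $i_2$ in the preceding edge, whose cut stays negative.

Otherwise the adjacent symbols $y,z$ are above $t$. Put $v=z+(y-t)$, and replace the three edges by one joining their endpoints. This edge carries a new finite cut $w$, chosen as follows.
\begin{itemize}
\item If $t$ occurs on the right, $v$ is positive on the new edge by \eqref{eq:PN}. Take $w=v^1$, which is still positive there, and record the square $z+(y-t)<w$.
\item If $t$ occurs on the left, $v$ is negative on the new edge. If $v$ does not overflow, take $w=v^{-1}$. If it does, take $w=K-s$ for a rational $s$ with $\max S<s<K(\top,\top)$. In both cases $w$ is negative on the new edge, and we record the square $w<z+(y-t)$.
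\end{itemize}
Each symbol still has one left and one right occurrence. A walk with two edges is a single cell on which one cut is positive and another negative, so it gives a link. We end with a balanced system, contrary to Proposition~\ref{pr:none}. This proves \eqref{eq:potentials}.

Let $s_1<\dots<s_n$ be the values of the entries of $S$. Let $H_r$ be the convex hull of the numbers $\lambda_i+\mu_j$ with $S_{ij}=s_r$. By \eqref{eq:potentials}, these intervals are disjoint and increasing. So there is a strictly convex $W:\R\to\R$ whose subdifferential at each $s_r$ contains $H_r$. If $X$ is a submatrix of $S$ and $Y$ has the same margins, then
\[
\sum_{i,j}\bigl(W(Y_{ij})-W(X_{ij})\bigr)\geq\sum_{i,j}(\lambda_i+\mu_j)(Y_{ij}-X_{ij})=0.
\]
Thus $\varphi^W$ selects each of the given matrices.

(ii)$\Rightarrow$(iii). Applying (ii) to pairs of problems shows that $\varphi$ satisfies \eqref{eq:lip}. Enumerate the problems with rational margins, and take a convex rule that agrees with $\varphi$ on the first $n$. Its function is a locally uniform limit of smooth strictly convex functions, and the unique minimizers converge. So some smooth $W_n$ has $\varphi^{W_n}$ within $1/n$ of $\varphi$ on these problems. The common bound \eqref{eq:lip} gives convergence at every problem.

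(iii)$\Rightarrow$(i). The bound \eqref{eq:lip} passes to the limit and makes the convergence locally uniform. So $\varphi$ is continuous, and the other three axioms pass to the limit as well.
\end{proof}

We add two comments on the statement.
\begin{itemize}
\item One function $W$ need not serve for all problems. The minimax rule selects $\left(\begin{smallmatrix}a&b\\b&b\end{smallmatrix}\right)$ whenever $0<a<b$. For a convex rule this requires $W'_+(a)+W'_+(b)\geq2W'_-(b)$. Then $W$ would have a kink at every $b>0$, which is impossible.
\item The problems in (ii) may have different sizes and totals. The four axioms therefore have exactly the same testable implications as the minimization of a common convex function.
\end{itemize}

\section{Treating the Two Sides Differently}\label{sec:sides}

Side neutrality has no counterpart in Young's theorem. In our proof it supplies the commutativity in (R1). The following result shows that the other axioms do not.

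\begin{theorem}\label{th:sides}
There is a continuous, consistent and anonymous rule that agrees with no convex rule on a certain pair of $2\times2$ problems. It is not a limit of convex rules.
\end{theorem}

\begin{proof}
Let $\Gamma=\Z\times\R$, with product $(\lambda,\alpha)(\mu,\beta)=(\lambda+\mu,\alpha+2^\lambda\beta)$. The lexicographic order on this group is preserved by left and by right multiplication. Let $\bar\tau$ be the point of $[0,1]$ nearest to $\tau$, and define the nondecreasing map $F(n,\tau)=\max\{0,n+\bar\tau\}$. Call a matrix fair if it has the form $X_{ij}=F(g_ih_j)$ with $g_i,h_j\in\Gamma$.

Let $Y_{ij}=F(\tilde g_i\tilde h_j)$ be another such matrix. If $X_{ij}>Y_{ij}$, then $\tilde g_i^{-1}g_i>\tilde h_jh_j^{-1}$, and the same holds with both inequalities reversed. Hence $X$ and $Y$ do not cross. By \eqref{eq:lip}, a fair matrix is determined by its margins and depends on them continuously.

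For existence, first minimize $\sum W_0(X_{ij})$ over the matrices with the given margins, where $W_0$ has slope $n$ on $[n,n+1]$. The optimality conditions on the multipliers $\lambda_i,-\mu_j$ are difference constraints with integer bounds, so they have an integer solution. Put $n_{ij}=\lambda_i+\mu_j$. The minimizer satisfies $X_{ij}\in[n_{ij},n_{ij}+1]$ if $n_{ij}\geq0$, and $X_{ij}=0$ otherwise. Subject to these bounds and the same margins, now minimize
\[
\sum_{n_{ij}\geq0}2^{-\lambda_i}(X_{ij}-n_{ij})^2.
\]
The optimality conditions give reals $\alpha_i,\beta_j$ with $X_{ij}=F(n_{ij},\alpha_i+2^{\lambda_i}\beta_j)$. So every problem has a fair matrix. The resulting rule is clearly consistent and anonymous.

Finally, consider
\[
X=\frac1{16}\begin{pmatrix}4&8\\20&28\end{pmatrix},\qquad
Y=\frac1{16}\begin{pmatrix}3&21\\9&27\end{pmatrix}.
\]
The first is fair, with row elements $(0,\frac14),(1,\frac14)$ and column elements $(0,0),(0,\frac14)$. So is the second, with row elements $(0,\frac3{16}),(0,\frac9{16})$ and column elements $(0,0),(1,\frac18)$. But $Y$ has the margins of the transpose of $X$ and differs from it. Convex rules and their limits are side neutral, so none of them selects both matrices.
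\end{proof}

\section{Further Consequences}\label{sec:further}

\subsection{Monotonicity}

Suppose that one district grows, and one school expands by the same amount. It would be odd if the district then sent fewer students to some school. The axioms rule this out, even without side neutrality.

\begin{proposition}
Every continuous, consistent and anonymous rule satisfies the Lipschitz bound \eqref{eq:lip}. If the sums of row $i$ and column $j$ rise by the same amount and the other margins are unchanged, no entry in that row or column falls.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:cross}, the difference of two fair matrices is an acyclic flow. In the situation described, its only source is row $i$ and its only sink is column $j$. So no arc enters the former or leaves the latter.
\end{proof}

\subsection{Equality of the entries}

None of the axioms expresses a preference for equal entries. Together, however, they imply one.

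\begin{proposition}
Under the four axioms, no other matrix with the same margins as a fair matrix has a list of entries that is at least as equal in the Lorenz order.
\end{proposition}

\begin{proof}
Such a matrix would have a weakly smaller value of $\sum W$ for every convex $W$. By Theorem~\ref{th:main}(ii), the fair matrix is the unique minimizer for some $W$.
\end{proof}

\section{Conclusion and Related Literature}\label{sec:conclusion}

We have characterized the continuous, consistent and fully symmetric assignment rules as the closure of the convex rules. Unlike in the one-sided theory, limits are needed, and so is an axiom that relates the two sides.

The model and the smooth convex rules are those of \citet{moulin17}, which is the closest earlier work. None of its results is used in our proofs. Consistency for matrices goes back to \citet{bd}, who call it uniformity and combine it with proportionality requirements. \citet{moulin16} combines it with further axioms to single out entropy under capacity constraints, and \citet{ms} study it for rationing on bipartite graphs. The use of replicas to obtain monotonicity from continuity comes from \citet{young}. Lemma~\ref{le:cross} carries it to cycles of every length.

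The reduction of additive representation to cancellation conditions is standard in measurement theory \citep{scott,klst}. The classical sufficient conditions there include independence of the factors, which would amount here to a strict monotonicity that the minimax rule lacks. The connection between potentials such as \eqref{eq:potentials} and the Lorenz order appears in \citet{ov}. The elimination in Proposition~\ref{pr:none} resembles the induction of \citet{rauzy} for interval exchanges, and compatibility plays the part of the length condition in the periodicity theorem of \citet{fw}.

We have not classified the rules that fail side neutrality. Theorem~\ref{th:sides} suggests that ordered groups are the right language for them, but we do not know whether every such rule comes from one.

\end{document}
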